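\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{maintheorem}{Theorem}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
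\DeclareMathOperator{\cone}{cone}

\title[Finite type and complete $g$-fans without case analysis]
{Finite type and complete $g$-fans\\ for real-weighted quivers: a case-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akagi and Yurikusa showed that, under suitable sign-coherence hypotheses, four conditions on a quiver with real weights are equivalent: $g$-finiteness, completeness of the $g$-fan, $2$-finiteness, and finite Coxeter type. We give a short proof that treats all Coxeter types at once and does not use the Fomin--Zelevinsky classification. Source mutations turn the quiver into a tree, and minimizing a Cartan determinant shows that this tree is positive definite. We also derive their restriction theorem directly from sign-coherence, and deduce finiteness from completeness by compactness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
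One of the first structural results on cluster algebras \cite{FZ02} was the classification of those of finite type \cite{FZ03}. Its combinatorial core says that a $2$-finite exchange matrix can be mutated to an orientation of a Dynkin diagram. The proof lists the $2$-finite trees and cycles, and then examines how a vertex can be attached to each Dynkin type. Barot, Geiss and Zelevinsky \cite{BGZ06} later characterized finite type by means of positive quasi-Cartan companions.

Finite type can also be read off from the $g$-vectors of \cite{FZ07}, which span a fan by \cite{GHKK18}. This fan is complete in finite type \cite{Re14}. Nakanishi \cite{N24} and Yurikusa \cite{Y25} proved the converse, in both cases using \cite{FZ03} to find a rank $2$ submatrix of infinite type.

Mutation makes sense for real weights, where noncrystallographic Coxeter groups appear. Felikson and Tumarkin \cite{FT23} classified the mutation-finite quivers in this setting, and Akagi and Chen \cite{AC25} developed the theory of real $c$- and $g$-vectors. Recently, Akagi and Yurikusa \cite{AY26} extended both the $2$-finiteness criterion and the completeness criterion to real weights. The four theorems below are theirs, and our purpose is to give simpler proofs.

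The first theorem involves only the weights. The \emph{totally DB2-property} requires each weight below $2$ in the mutation class to be $2\cos(\pi/m)$ for an integer $m\geq3$, and \emph{$2$-finiteness} requires all weights in the class to be below $2$.

\begin{maintheorem}[Theorem~\ref{thm:weights}]\label{main:weights}
The weighted quivers of finite Coxeter type are exactly the $2$-finite ones with the totally DB2-property.
\end{maintheorem}

It is known from \cite{AC25} that quivers of finite Coxeter type have these two properties. The converse is the longest part of \cite{AY26}. It is proved there by classifying quivers of rank $3$, trees and cycles, and then running a type-by-type induction that invokes \cite{FZ03} whenever all weights are $1$.

We replace all of this by one procedure. Suppose that deleting a vertex $u$ leaves a positive definite forest. Mutations at sources of this forest act on the weights at $u$ by reflections, and they can be continued until the whole quiver is a forest (Lemma~\ref{lem:sweep}). If the result is not positive definite, then the same procedure produces a vertex-deleted forest with a smaller Cartan determinant. A minimal choice therefore finishes the proof. No list of diagrams is needed, and the Fomin--Zelevinsky criterion is a special case.

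The \emph{totally SC-property} is sign-coherence of $c$-vectors and $g$-clusters for every initial quiver in the mutation class. Theorem~\ref{main:weights} and a rank $2$ computation give the next result.

\begin{maintheorem}[Theorem~\ref{thm:finite}]\label{main:finite}
For a weighted quiver with the totally SC-property, being $g$-finite, being $2$-finite, and being of finite Coxeter type are equivalent.
\end{maintheorem}

The main theorem \cite[Theorem~4.17]{AY26} adds completeness to this list. Its hypothesis, Assumption~\ref{ass}, asks in addition that $c$-vectors on coordinate axes have length $1$.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{main:fans}
Under Assumption~\ref{ass}, the following properties of a weighted quiver are equivalent:
\begin{enumerate}
\item it is $g$-finite;
\item it is $g$-complete;
\item it is $2$-finite;
\item it is of finite Coxeter type.
\end{enumerate}
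\end{maintheorem}

We prove $(1)\Leftrightarrow(2)$ without passing through (3) or (4). The implication $(2)\Rightarrow(1)$ is modeled on Asai's use of $\tau$-tilting reduction for finite-dimensional algebras \cite[Section~4]{A21}. Yurikusa had suggested that such methods might apply to cluster algebras; see \cite[Section~1]{Y25}. The reduction step is supplied by the following theorem, where $\pi_I$ is the coordinate projection onto a nonempty set $I$ of vertices.

\begin{maintheorem}[Theorem~\ref{thm:restriction}]\label{main:restriction}
Under Assumption~\ref{ass}, $\pi_I$ maps each $g$-cone of $Q$ into some $g$-cone of the full subquiver $Q_I$. If $Q$ is $g$-complete or $g$-dense, then so is $Q_I$.
\end{maintheorem}

Cao and Li \cite{CL20} obtained this containment for integer matrices from scattering diagrams. As in \cite{AY26}, we use induction along a mutation sequence and change the initial quiver. Our induction step is a comparison of signs, which needs neither the fan property nor a study of walls.

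Apart from textbook facts on reflection groups, the proofs of Theorems~\ref{main:fans} and~\ref{main:restriction} quote only the standard identities \eqref{eq:signed} and Theorem~\ref{thm:initial}. In Theorems~\ref{main:weights} and~\ref{main:finite}, we take the implications that start from finite Coxeter type from \cite{AC25}, as \cite{AY26} does. No result of \cite{AY26} is assumed.

Section~\ref{sec:weights} fixes the notation for quivers. Section~\ref{sec:sign} proves Theorem~\ref{main:finite}, and Section~\ref{sec:fans} proves Theorems~\ref{main:fans} and~\ref{main:restriction}. The proof of Theorem~\ref{main:weights} occupies Section~\ref{sec:proof}, which can be read immediately after Section~\ref{sec:weights}.

\section{Weighted quivers and finite Coxeter type}\label{sec:weights}
\subsection{Quivers and mutation}
A \emph{weighted quiver} $Q$ of rank $n$, or simply a \emph{quiver}, is given by a real skew-symmetric matrix $(b_{ij})=(b^Q_{ij})$ indexed by $Q_0=\{1,\dots,n\}$. It has an arrow $j\to i$ of weight $b_{ij}$ whenever $b_{ij}>0$. A \emph{source} has no incoming arrow, and a \emph{sink} has no outgoing arrow. The words \emph{tree} and \emph{forest} refer to the underlying graph.

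Write $[a]_+=\max\{a,0\}$. For vectors, this operation and all inequalities are understood coordinatewise. The \emph{mutation} $\mu_k(Q)$ has the matrix
\begin{equation}\label{eq:mutation}
b'_{ij}=\begin{cases}
-b_{ij}&\text{if $k\in\{i,j\}$},\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise}.
\end{cases}
\end{equation}
It is an involution and preserves connectedness. The \emph{mutation class} of $Q$ consists of the quivers obtained by mutations and relabeling. We write $Q_I$ for the full subquiver on $I$, and $Q\setminus u$ for the one on $Q_0\setminus\{u\}$. Mutation at a vertex of $I$ commutes with restriction to $I$.

\subsection{\texorpdfstring{$2$}{2}-finiteness and Cartan matrices}
Put $[m]=2\cos(\pi/m)$ for integers $m\geq3$.

\begin{definition}
A quiver has the \emph{DB2-property} if each of its weights below $2$ is of the form $[m]$. If this holds throughout its mutation class, it has the \emph{totally DB2-property}. It is \emph{$2$-finite} if no weight in its mutation class is $2$ or more.
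\end{definition}

Let $\F$ be the class of $2$-finite quivers with the totally DB2-property. It is closed under mutation and under taking full subquivers, and all weights of its members lie in the interval $[1,2)$.

A quiver is \emph{of finite Coxeter type} if its mutation class contains an orientation of the diagram of a finite, possibly reducible, Coxeter group, with each label $m$ read as the weight $[m]$. The \emph{Cartan matrix} $A(Q)=(a_{ij})$ is defined by $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ for $i\neq j$. Recall that a Coxeter group is finite if and only if this matrix is positive definite, and that its diagram is then a forest \cite[Sections~2.7 and~6.4]{H90}.

\begin{theorem}\label{thm:weights}
A quiver belongs to $\F$ if and only if it is of finite Coxeter type.
\end{theorem}

The ``if'' part is \cite[Theorem~8.2 and Proposition~8.5(b)]{AC25}. We prove the ``only if'' part in Section~\ref{sec:proof}.

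\section{Sign-coherence and \texorpdfstring{$g$}{g}-finiteness}\label{sec:sign}
\subsection{\texorpdfstring{$c$}{c}-vectors and \texorpdfstring{$g$}{g}-vectors}
Form $\hat Q$ by adjoining to $Q$ a vertex $n+i$ and an arrow $i\to n+i$ of weight $1$ for each $i\in Q_0$. The \emph{seeds} for $Q$ are the pairs $(R,(\bg_1,\dots,\bg_n))$ reached from $(\hat Q,(\be_1,\dots,\be_n))$ by mutations at vertices $k\in Q_0$. Such a mutation replaces $R$ by $\mu_k(R)$ and $\bg_k$ by
\begin{equation}\label{eq:g-mutation}
\bg'_k=-\bg_k+\sum_{i=1}^n[b^R_{ik}]_+\bg_i-\sum_{j=1}^n[b^R_{n+j,k}]_+\mathbf b_j^Q,
\end{equation}
where $\mathbf b^Q_j$ is the $j$th column of the matrix of $Q$. It is again an involution. The set $\{\bg_1,\dots,\bg_n\}$ is a \emph{$g$-cluster}, and the vectors $\bc_j=(b^R_{n+i,j})_{i\in Q_0}$, $j\in Q_0$, are \emph{$c$-vectors}. Let $G$ and $C$ be the matrices with columns $\bg_j$ and $\bc_j$.

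\begin{definition}
A quiver is \emph{$g$-finite} if it has finitely many $g$-clusters. It has the \emph{SC-property} if each $c$-vector satisfies $\bc\geq0$ or $\bc\leq0$, and each $g$-cluster lies in a closed orthant. If this holds for all quivers in its mutation class, it has the \emph{totally SC-property}.
\end{definition}

Under the SC-property, with $\varepsilon$ the sign of $\bc_k$, we have
\begin{equation}\label{eq:signed}
\bg'_k=-\bg_k+\sum_{i=1}^n[-\varepsilon b^R_{ik}]_+\bg_i,
\qquad G\T C=I_n;
\end{equation}
see \cite{NZ12} and, for real weights, \cite[Section~4]{AC25}. In particular, $G$ and $C$ are invertible, and a $g$-finite quiver has finitely many $c$-vectors.

\subsection{Finiteness and the weights}
Part (1) below is due to \cite[Theorem~7.1]{AC25}, and part (2), together with the use of convexity, to \cite[Section~3]{AY26}. Both follow from a single recursion.

\begin{proposition}\label{prop:rank2}
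Suppose that $Q$ has the SC-property.
\begin{enumerate}
\item $Q$ has the DB2-property.
\item If $Q$ is $g$-finite, then it is also $2$-finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a seed and $i,j\in Q_0$ with $s=b^R_{ij}>0$. Define $(\bv_r)_{r\in\mathbb Z}$ by
\[
\bv_{-1}=-\bc_j,\qquad \bv_0=\bc_i,\qquad \bv_{r+1}+\bv_{r-1}=s[\bv_r]_+.
\]
By \eqref{eq:mutation}, alternating mutations at $i$ and $j$ change the pair $(\bc_i,\bc_j)$ as follows:
\[
\cdots\overset{\mu_i}{\longleftrightarrow}(-\bv_{-2},\bv_{-1})
\overset{\mu_j}{\longleftrightarrow}(\bv_0,-\bv_{-1})
\overset{\mu_i}{\longleftrightarrow}(-\bv_0,\bv_1)
\overset{\mu_j}{\longleftrightarrow}(\bv_2,-\bv_1)
\overset{\mu_i}{\longleftrightarrow}\cdots.
\]
Thus every $\bv_r$ is a $c$-vector.

(1) Use the initial seed, and let $s=2\cos\theta$ with $0<\theta<\pi/2$. Put $m=\lfloor\pi/\theta\rfloor$. For $0\leq r\leq m$, induction gives
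\[
(\sin\theta)\,\bv_r=\sin((r+1)\theta)\,\be_i+\sin(r\theta)\,\be_j,
\]
since this vector is nonnegative for $r<m$. As $\sin((m+1)\theta)<0$, sign-coherence of $\bv_m$ forces $\sin(m\theta)\leq0$. Hence $\theta=\pi/m$.

(2) If $s\geq2$, then $\bv_{r+1}+\bv_{r-1}\geq2\bv_r$. Each coordinate of $\bv_r$ is then a bounded convex function of $r\in\mathbb Z$, so it is constant. This gives $\bc_i=-\bc_j$, which is impossible because $C$ is invertible.
\end{proof}

\begin{theorem}\label{thm:finite}
If $Q$ has the totally SC-property, then
\[
Q\text{ is $g$-finite}\iff Q\text{ is $2$-finite}\iff Q\text{ is of finite Coxeter type}.
\]
\end{theorem}

\begin{proof}
The implications from left to right follow from Proposition~\ref{prop:rank2} and the ``only if'' part of Theorem~\ref{thm:weights}. Quivers of finite Coxeter type are $g$-finite by \cite[Theorem~8.2]{AC25}.
\end{proof}

\section{Completeness of \texorpdfstring{$g$}{g}-fans}\label{sec:fans}
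In this section, $Q$ always satisfies the following hypothesis of \cite{AY26}.

\begin{assumption}\label{ass}
Every quiver in the mutation class of $Q$ has the SC-property, and each of its $c$-vectors that lies on a coordinate axis is one of the vectors $\pm\be_i$.
\end{assumption}

\subsection{The \texorpdfstring{$g$}{g}-cones}
A \emph{$g$-cone} is the nonnegative span $\cone(g)$ of a $g$-cluster $g$. The union $|\mathcal F(Q)|$ of all $g$-cones is the support of the $g$-fan. We call $Q$ \emph{$g$-complete} if this union is $\R^n$, and \emph{$g$-dense} if it is dense. The first implication is standard; compare \cite[Proposition~4.8]{A21}.

\begin{proposition}\label{prop:fin-comp}
If $Q$ is $g$-finite, then $|\mathcal F(Q)|=\R^n$.
\end{proposition}

\begin{proof}
The set $S=|\mathcal F(Q)|$ is closed. By \eqref{eq:signed}, every facet of a $g$-cone is also a facet of a $g$-cone on its other side. Hence the boundary of $S$ lies in a finite union $Z$ of subspaces of codimension $2$. The complement of $Z$ is connected and meets $S$, so it is contained in $S$. It is also dense, so $S=\R^n$.
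\end{proof}

\subsection{Change of the initial quiver}
For $k\in Q_0$, define $\mu^Q_k\colon\R^n\to\R^n$, $\bx\mapsto\bx'$, by
\begin{equation}\label{eq:initial}
x'_k=-x_k,\qquad x'_i=x_i+[b_{ik}]_+[x_k]_+-[-b_{ik}]_+[-x_k]_+\quad(i\neq k).
\end{equation}
This map is a homeomorphism with inverse $\mu_k^{\mu_k(Q)}$. It fixes the hyperplane $x_k=0$ pointwise and is linear on either side. We use the following formula of Nakanishi and Zelevinsky \cite{NZ12}, in its version for real weights.

\begin{theorem}[{\cite[Proposition~6.1(c)]{AC25}}]\label{thm:initial}
Under Assumption~\ref{ass}, if the mutation sequence $(k_1,\dots,k_r)$ yields the $g$-vectors $(\bg_i)_i$ for $Q$, then $(k,k_1,\dots,k_r)$ yields the $g$-vectors $(\mu_k^Q(\bg_i))_i$ for $\mu_k(Q)$.
\end{theorem}

For a sequence $\bk$ of vertices, let $Q^{\bk}$ be the quiver and $g^{\bk}=\{\bg^{\bk}_1,\dots,\bg^{\bk}_n\}$ the $g$-cluster reached along $\bk$. Let $\Phi_{\bk}$ be the composite of the maps \eqref{eq:initial} along $\bk$. By Theorem~\ref{thm:initial}, $\Phi_{\bk}$ maps the $g$-clusters of $Q$ bijectively to those of $Q^{\bk}$. By sign-coherence it is linear on each $g$-cone, so it does the same for $g$-cones. In particular, $g$-completeness is mutation-invariant. Moreover, $\Phi_{\bk}$ sends $g^{\bk}$ to the standard basis, and hence
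\begin{equation}\label{eq:cone}
\cone(g^{\bk})=\{\bx\in\R^n\mid\Phi_{\bk}(\bx)\geq0\}.
\end{equation}

\begin{lemma}\label{lem:overlap}
If the cones of two $g$-clusters $g$ and $h$ share an interior point, then $g=h$.
\end{lemma}

\begin{proof}
After applying some $\Phi_{\bk}$, we may take $g$ to be the standard basis. Then $\cone(h)$ contains a vector with all coordinates positive, so $\cone(h)\subseteq\cone(g)$ by sign-coherence. By symmetry the cones are equal. The matrix $G$ of $h$ is thus a nonnegative monomial matrix, and so is $C=(G\T)^{-1}$. By Assumption~\ref{ass}, both are permutation matrices.
\end{proof}

\subsection{Restriction to full subquivers}
Fix a nonempty set $I\subseteq Q_0$, and let $\pi_I\colon\R^n\to\R^I$ be the projection. For a sequence $\bk$ in $I$, let $\sigma^{\bk}$ be the $g$-cone of $Q_I$ reached along $\bk$.

\begin{lemma}[cf.~{\cite[Sections~3 and~4]{AY26}}]\label{lem:restriction}
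The quiver $Q_I$ satisfies Assumption~\ref{ass}. For a sequence $\bk$ in $I$, we have $\bg_j^{\bk}=\be_j$ for $j\notin I$, and the vectors $\pi_I(\bg^{\bk}_j)$, $j\in I$, form the $g$-cluster of $Q_I$ spanning $\sigma^{\bk}$. Moreover,
\begin{equation}\label{eq:projection}
\pi_I(\bx)\in\sigma^{\bk}\iff\pi_I(\Phi_{\bk}(\bx))\geq0.
\end{equation}
\end{lemma}

\begin{proof}
For $j\notin I$, mutations in $I$ never change $\bg_j=\be_j$ and never join $n+j$ to a vertex of $I$. Thus the vectors $\bc_i$, $i\in I$, are the $c$-vectors for $Q_I$ extended by zeros, and $\pi_I$ turns \eqref{eq:g-mutation} into the recursion for $Q_I$. This proves the second assertion. Applied to every quiver in the mutation class of $Q$, it also proves the first. Finally, $\pi_I\circ\mu^Q_k=\mu^{Q_I}_k\circ\pi_I$ for $k\in I$, so \eqref{eq:projection} is \eqref{eq:cone} for $Q_I$.
\end{proof}

\begin{theorem}\label{thm:restriction}
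Each $g$-cone of $Q$ is mapped by $\pi_I$ into a $g$-cone of $Q_I$, and $\pi_I(|\mathcal F(Q)|)=|\mathcal F(Q_I)|$. Hence $Q_I$ inherits $g$-completeness and $g$-density from $Q$.
\end{theorem}

\begin{proof}
For the first assertion, by \eqref{eq:projection} it suffices to find, for each $g$-cluster $g$, a sequence $\bk$ in $I$ such that all vectors of $\Phi_{\bk}(g)$ are nonnegative on $I$. The empty sequence works for the initial cluster. Suppose that $\bk$ works for $g$, and let $g'$ be a mutation of $g$. Write $\Phi_{\bk}(g')=\{\bh_1,\dots,\bh_n\}$, where $\bh_1,\dots,\bh_{n-1}$ belong to $\Phi_{\bk}(g)$ and so are nonnegative on $I$.

If $\bk$ fails for $g'$, then $(\bh_n)_\ell<0$ for some $\ell\in I$. By sign-coherence, $\bh_1,\dots,\bh_{n-1}$ lie in the hyperplane $x_\ell=0$. They form a basis of it, so for each $i\in I\setminus\{\ell\}$ one of them has a positive $i$th coordinate. Now apply $\mu_\ell^{Q^{\bk}}$. It fixes these $n-1$ vectors and makes the $\ell$th coordinate of the last vector positive. The other $I$-coordinates of the last vector are nonnegative by sign-coherence of the new cluster. Thus $(\bk,\ell)$ works for $g'$.

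This gives $\pi_I(|\mathcal F(Q)|)\subseteq|\mathcal F(Q_I)|$. Equality holds because $\sigma^{\bk}=\pi_I(\cone(g^{\bk}))$ by Lemma~\ref{lem:restriction}. The last assertion follows since $\pi_I$ is continuous and surjective.
\end{proof}

\subsection{Completeness and finiteness}

\begin{proposition}\label{prop:comp-fin}
If $Q$ is $g$-complete, then it is $g$-finite.
\end{proposition}

\begin{proof}
We use induction on $n$. We claim that every $\bx\neq0$ has a neighborhood covered by finitely many $g$-cones. By \eqref{eq:cone}, we may change the initial quiver so that $\bx\geq0$. Let $I=\{i\mid x_i=0\}$, a proper subset of $Q_0$. If $I$ is empty, the initial cone suffices.

Otherwise, $Q_I$ is $g$-complete by Theorem~\ref{thm:restriction}, so by induction finitely many cones $\sigma^{\bk}$ cover $\R^I$. For each of these $\bk$, expand a point $\by$ in the basis $g^{\bk}$ and use Lemma~\ref{lem:restriction}. Since $\bx=\sum_{j\notin I}x_j\bg_j^{\bk}$, the coefficients with $j\notin I$ are positive when $\by$ is near $\bx$. Those with $j\in I$ are nonnegative when $\pi_I(\by)\in\sigma^{\bk}$. Hence these finitely many cones $\cone(g^{\bk})$ cover a neighborhood of $\bx$, as claimed.

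By compactness of the unit sphere, finitely many $g$-cones cover $\R^n$. Every $g$-cone shares an interior point with one of them, so Lemma~\ref{lem:overlap} finishes the proof.
\end{proof}

The next statement also follows from Theorem~\ref{thm:finite} and Proposition~\ref{prop:fin-comp}. We prove it directly so that the main theorem does not depend on \cite[Theorem~8.2]{AC25}. The proof adapts the recursion behind sortable elements and Cambrian fans \cite{Re07,RS09}.

\begin{proposition}\label{prop:Cox-comp}
If $Q$ is of finite Coxeter type, then it is $g$-complete.
\end{proposition}

\begin{proof}
We may assume that $Q$ is an orientation of the diagram of a finite Coxeter group, with Cartan matrix $A$. Take the $\be_k$ as simple roots, so that $s_k(\beta)=\beta-(A\beta)_k\be_k$. There are finitely many positive roots, and $s_k$ permutes those different from $\be_k$ \cite[Section~1.4]{H90}.

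Let $\bx\in\R^n$. By \eqref{eq:cone}, it suffices to reach $\bx\geq0$ by repeatedly replacing $(Q,\bx)$ with $(\mu_k(Q),\mu_k^Q(\bx))$. We keep track of a set $J$, initially $Q_0$, such that $Q_J$ is an orientation of the original diagram restricted to $J$. Let $N$ be the set of positive roots $\beta$ supported on $J$ with $\bx\T\beta<0$. We maintain the condition
\begin{equation}\label{eq:invariant}
x_v\geq0\quad\text{and}\quad\sum_{j\in J}b_{vj}\beta_j\geq0\ \ (\beta\in N)\qquad\text{for every }v\notin J.
\end{equation}

Choose a sink $k$ of the forest $Q_J$. If $x_k\geq0$, remove $k$ from $J$. This preserves \eqref{eq:invariant}, because $b_{kj}\geq0$ for $j\in J$.

If $x_k<0$, mutate at $k$. Here $\be_k\in N$, so $b_{vk}\geq0$ and $x_v$ is unchanged for all $v\notin J$. By \eqref{eq:mutation} and \eqref{eq:initial}, for $j\in J$ we have
\[
x_j\mapsto x_j-a_{jk}x_k,\qquad b_{vj}\mapsto b_{vj}-a_{jk}b_{vk}.
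\]
That is, both linear forms on $\R^J$ are composed with $s_k$. Thus $N$ becomes $s_k(N\setminus\{\be_k\})$, and \eqref{eq:invariant} is again preserved.

Each step decreases $|J|+|N|$. We therefore reach $J=\varnothing$, and then $\bx\geq0$.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, $Q$ has either all or none of the following properties: \textup{(1)} it is $g$-finite; \textup{(2)} it is $g$-complete; \textup{(3)} it is $2$-finite; \textup{(4)} it is of finite Coxeter type.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:fin-comp} and~\ref{prop:comp-fin} give $(1)\Leftrightarrow(2)$. Proposition~\ref{prop:rank2} and the ``only if'' part of Theorem~\ref{thm:weights} give $(1)\Rightarrow(3)\Rightarrow(4)$. Proposition~\ref{prop:Cox-comp} gives $(4)\Rightarrow(2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weights}}\label{sec:proof}
We show that every quiver in $\F$ is mutation-equivalent to a forest with a positive definite Cartan matrix. Since all weights have the form $[m]$, such a forest is an orientation of the diagram of a finite Coxeter group.

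\subsection{Cycles and companions}
We first recall two known facts, with their proofs. A \emph{chordless cycle} is a full subquiver whose underlying graph is a cycle.

\begin{lemma}[cf.~{\cite[Proposition~9.7]{FZ03}, \cite[Section~5]{AY26}}]\label{lem:cycle}
All chordless cycles of a quiver in $\F$ are directed.
\end{lemma}

\begin{proof}
Let $Z\in\F$ be a shortest non-directed cycle. We may assume that it contains a path $i\to k\to j$. Indeed, if all vertices are sources or sinks, then there are at least four, and one mutation creates such a path while keeping the cycle non-directed. If $Z$ is a triangle, its third arrow is $i\to j$, and $\mu_k$ gives this arrow a weight of at least $1+1\cdot1=2$. Otherwise, $\mu_k(Z)\setminus k$ is a shorter non-directed cycle. Both are impossible.
\end{proof}

A \emph{companion} of $Q$ is a symmetric matrix $(a_{ij})$ with $a_{ii}=2$ and $|a_{ij}|=|b_{ij}|$ for $i\neq j$. Call $Q$ \emph{positive} if it has a positive definite companion. The companions of a forest are conjugate under diagonal sign matrices, so a forest is positive if and only if its Cartan matrix is positive definite.

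\begin{lemma}[cf.~{\cite[Section~3]{BGZ06}}]\label{lem:companion}
If $Q\in\F$ is positive, then so is $\mu_k(Q)$.
\end{lemma}

\begin{proof}
Write a positive definite companion as the Gram matrix of a basis $(\alpha_i)$ of a Euclidean space. On any triangle, $a_{ij}a_{jl}a_{li}>0$. Otherwise, sign changes would make all three entries at most $-1$, giving $\|\alpha_i+\alpha_j+\alpha_l\|^2\leq0$.

For each arrow $i\to k$, replace $\alpha_i$ by its reflection $\alpha_i-a_{ik}\alpha_k$. We obtain a new basis with the same lengths. The absolute value of an inner product changes only for pairs with $i\to k\to j$, where it becomes $|a_{ij}-a_{ik}a_{kj}|$. By the sign condition, this equals $\bigl||b_{ij}|-|b_{ik}b_{kj}|\bigr|$. Since triangles are directed, this is the weight between $i$ and $j$ in $\mu_k(Q)$. All other weights are unchanged, so the new Gram matrix is a companion of $\mu_k(Q)$.
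\end{proof}

\subsection{Source mutations}
The following lemma is the main tool. Running repeatedly through the sources of a quiver is a device of Bernstein, Gelfand and Ponomarev \cite{BGP73}.

\begin{lemma}\label{lem:sweep}
Let $Q\in\F$, and suppose that $Q\setminus u$ is a positive forest with Cartan matrix $A$. To $Q$ and to each quiver below, attach the vectors
\[
\bx=(b_{ju})_{j\neq u},\qquad \bt=A^{-1}\bx.
\]
There is a finite sequence of mutations from $Q$ to a forest in which $u$ is a sink, such that each step
\begin{enumerate}
\item preserves the underlying weighted graph of $Q\setminus u$ and the number $\bx\T A^{-1}\bx$;
\item changes every coordinate of $\bt$ by less than $2$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be a source of $Q\setminus u$, and let $K$ be its component in this forest.

If $x_k<0$, that is, $k\to u$, then $k$ is the only neighbor of $u$ in $K$. Indeed, suppose that there are others, and let $j$ be one nearest to $k$ in $K$. The path from $k$ to $j$ forms, together with $u$, a chordless cycle in which $k$ is a source. This contradicts Lemma~\ref{lem:cycle}.

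If $x_k\geq0$, then $\mu_k$ only reverses some arrows of $Q\setminus u$, and \eqref{eq:mutation} gives
\begin{equation}\label{eq:reflection}
\bx\mapsto\bx-x_kA\be_k,\qquad \bt\mapsto\bt-x_k\be_k.
\end{equation}
Since $(A\bt)_k=x_k$ and $a_{kk}=2$, this is a reflection preserving $\bt\T A\bt=\bx\T A^{-1}\bx$. As $x_k<2$, such a mutation satisfies (1) and (2).

Now take a component $K$ on which $\bx$ is nonzero. Order its vertices so that all arrows point forward, and mutate at them cyclically in this order. Each vertex is a source of $K$ when its turn comes. Stop as soon as the next vertex $k$ has $x_k<0$.

The restriction of $\bx$ to $K$ stays nonzero under the reflections \eqref{eq:reflection}. Hence every full round contains a step with $x_k\neq0$, and so with $x_k\geq1$. The sum of the coordinates of $\bt$ thus drops by at least $1$ in each round. But $\bt$ stays bounded, because $A$ is positive definite and $\bt\T A\bt$ is constant. Therefore the process stops, and at that point $k\to u$ is the only arrow between $K$ and $u$.

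Mutations in $K$ do not affect the arrows at the other components, so we may treat the components one after another.
\end{proof}

\subsection{The minimal determinant}
We need two Schur complement identities. Let $A$ be positive definite. Then
\begin{equation}\label{eq:schur1}
\det\begin{pmatrix}A&\pm\bx\\ \pm\bx\T&2\end{pmatrix}=(2-\bx\T A^{-1}\bx)\det A,
\end{equation}
and the bordered matrix is positive definite exactly when this number is positive. If $\bt=A^{-1}\bx$, and $\bar A$ and $\bar\bx$ are obtained by deleting the index $i$, then the block inverse formula gives
\begin{equation}\label{eq:schur2}
\bx\T A^{-1}\bx=\bar\bx\T\bar A^{-1}\bar\bx+t_i^2\,\frac{\det A}{\det\bar A}.
\end{equation}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:weights}]
We prove by induction on the rank $n$ that $Q\in\F$ is mutation-equivalent to a positive forest. This is clear for $n\leq2$, so let $n\geq3$. We may assume that $Q$ is connected. By induction and Lemma~\ref{lem:companion}, every forest in $\F$ of rank less than $n$ is positive.

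\medskip
\noindent\emph{Step 1: choice of a tree.}
Consider the pairs $(R,u)$ such that $R$ is in the mutation class of $Q$ and $R\setminus u$ is a forest. Such pairs exist by induction. By Lemma~\ref{lem:sweep}, followed by a mutation at $u$, we can turn $R$ into a tree in which $u$ is a source, without changing $A(R\setminus u)$.

Only finitely many such trees occur. Indeed, an edge of weight $w$ lies in a three-vertex path, which mutations at its ends bring to the form $i\xrightarrow{a}j\xrightarrow{w}k$. Mutating at $j$ and then at $k$ gives $b_{ji}=a(w^2-1)$. Hence $w^2<3$, so $w\in\{[3],[4],[5]\}$.

We may therefore choose a pair $(T,u)$ for which
\[
d=\det A(T\setminus u)>0
\]
is minimal among all pairs, with $T$ a tree and $u$ a source. Let $A$, $\bx$ and $\bt$ be as in Lemma~\ref{lem:sweep}, and put $q=\bx\T A^{-1}\bx$. If $q<2$, then $T$ is positive by \eqref{eq:schur1}, and we are done. Suppose that $q\geq2$.

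\medskip
\noindent\emph{Step 2: a small coordinate.}
Note that $A\bt\geq0$ implies $\bt\geq0$. Indeed, put $\by=[-\bt]_+$. Since the off-diagonal entries of $A$ are nonpositive, $0\leq\by\T A\bt\leq-\by\T A\by$, and so $\by=0$.

Fix any vertex $i\neq u$, and apply Lemma~\ref{lem:sweep} to $(T,u)$. The vertex $u$ is a source at the start and a sink at the end, so $t_i$ starts nonnegative and ends nonpositive. Its steps are shorter than $2$, so it cannot jump over the interval $(-1,1)$. Thus some quiver $S$ in the sequence has $|t_i|<1$. From now on, $\bx$ and $\bt$ are the vectors of $S$. We still have $\bx\T A^{-1}\bx=q$.

\medskip
\noindent\emph{Step 3: a smaller determinant.}
Deleting $u$ from $S\setminus i$ leaves a positive forest with Cartan matrix $\bar A$. Apply Lemma~\ref{lem:sweep} to $(S\setminus i,u)$, and perform the same mutations on $S$. We obtain a quiver $S'$ such that $S'\setminus i$ is a forest. These mutations preserve $\bar A$ and $\bar\bx\T\bar A^{-1}\bar\bx$, and $u$ is a sink of $S'\setminus i$. Hence \eqref{eq:schur1} and \eqref{eq:schur2} give
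\[
\det A(S'\setminus i)=(2-\bar\bx\T\bar A^{-1}\bar\bx)\det\bar A=(2-q)\det\bar A+t_i^2\,d<d.
\]
The pair $(S',i)$ contradicts the minimality of $d$. Therefore $T$ is positive.
\end{proof}

\end{document}
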